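\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\db}{\bar\partial}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant \let\ge\geqslant
\let\vp\varphi \let\ve\varepsilon \let\la\lambda \let\al\alpha \let\wt\widetilde

\title[Completeness for complex power potentials]
{Completeness of eigenfunctions for Schr\"odinger operators with complex power potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-\Delta+e^{i\theta}|x|^\al$, $\al>0$, $|\theta|<\pi$, on the half-line and in $\R^d$. The results are:
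1) for $|\theta|\le\pi/2$ the eigenfunctions are complete for every $\al>0$, which answers a question of Almog;
2) the angle $\pi/2$ cannot be increased, and for each $\al<2$ completeness fails if $|\theta|$ is close to $\pi$;
3) a test, in terms of two explicit functions, that decides completeness outside a borderline case.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Definition of the operator}
Let $\al>0$, $c=e^{i\theta}$, $|\theta|<\pi$ and $d\ge1$. The operator
$$
\cH=-\Delta+c|x|^\al
$$
is defined in $L^2(\R^d)$ by its closed form on $H^1(\R^d)\cap L^2(|x|^\al dx)$. Its resolvent is compact, and its numerical range lies in the closed sector between the rays $\R_+$ and $c\R_+$. Separation of variables splits $\cH$ into an orthogonal sum of operators
\begin{equation}\label{H}
H=H_\nu=-\frac{d^2}{dx^2}+\frac{\nu^2-\frac14}{x^2}+cx^\al,\qquad \nu\in\{-\tfrac12,0,\tfrac12,1,\dots\},
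\end{equation}
in $L^2(\R_+)$. The boundary condition at $0$ selects the solutions that behave like $x^{\nu+1/2}$. For $d=1$ the two summands are the Neumann operator ($\nu=-\frac12$) and the Dirichlet operator ($\nu=\frac12$). There are no associated functions, see Lemma \ref{L-simple}.

\medskip\noindent{\bf Definition.} {\it The {\bf defect} of an operator is the codimension of the closed span of its eigenfunctions. The eigenfunctions are {\bf complete} if the defect is zero.}
\medskip

For $c=i$ completeness is classical when $\al>2/3$. Almog \cite{AIM} asked whether it holds for $0<\al\le2/3$, on the line and on the half-line with the Dirichlet condition. The answer is yes.

\begin{theorem}\label{T1}
Let $\al>0$ and $|\theta|\le\pi/2$. Then the eigenfunctions of every $H_\nu$ are complete. Hence the eigenfunctions of $\cH$ are complete in every dimension. For $\al=1$ the same is true if $|\theta|\le11\pi/12$.
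\end{theorem}

Completeness can fail for larger angles.

\begin{theorem}\label{T2}
The operator $\cH$ and all the operators $H_\nu$ have infinite defect in each of the following cases:

i) $\pi/2<|\theta|<\pi$ and $0<\al<\al_0$, for some $\al_0=\al_0(\theta)>0$;

ii) $0<\al<2$ and $\theta_0<|\theta|<\pi$, for some $\theta_0=\theta_0(\al)<\pi$.
\end{theorem}

\noindent{\bf Remark.} Thus completeness holds for all $\al>0$ exactly when $|\theta|\le\pi/2$. Together with the classical condition \eqref{Keldysh} below, ii) shows that it holds for all $|\theta|<\pi$ exactly when $\al\ge2$. In particular, it can fail for the complex Airy operator on the half-line.
\medskip

The case $\theta=0$ is self-adjoint, and conjugation changes the sign of $\theta$. {\bf From now on $0<\theta<\pi$.} Put
$$
\rho=\frac12+\frac1\al,\qquad \beta=\frac{\theta}{\al+2}.
$$
For $\la=re^{i\vp}$ with $0\le\vp\le\theta$ we introduce the point $X$ at which $\la-cx^\al$ is real, and the action $h$:
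\begin{equation}\label{defh}
X(\la)=\Big(\frac{\Im\la}{\sin\theta}\Big)^{1/\al},\qquad
h(\la)=\Im\int_0^{X(\la)}\sqrt{\la-cx^\al}\,dx=r^\rho h(\vp).
\end{equation}
The square root is the principal one. With $b_\al=\int_0^1\sqrt{1-t^\al}\,dt$ we also put
\begin{equation}\label{defg}
g(\vp)=\begin{cases}h(\vp),&0\le\vp\le2\beta,\\
h(\vp)-2b_\al\sin\rho(\vp-2\beta),&2\beta\le\vp\le\theta.\end{cases}
\end{equation}
A continuous function $v$ on an interval is called $\rho$-convex (trigonometrically convex) if $v''+\rho^2v\ge0$ in the interior, in the sense of distributions.

\medskip\noindent{\bf Definition.} {\it A {\bf barrier} is a $\rho$-convex function $v$ on an interval $[a,b]\subset[0,\theta]$ of length $b-a>\pi/\rho$ such that
\begin{equation}\label{barrier}
v\le g\ \text{ on }[a,b],\qquad v(a)\le-h(a),\qquad v(b)\le-h(b).
\end{equation}
It is {\bf strict} if all the inequalities \eqref{barrier} are strict.}
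\medskip

Theorems \ref{T1} and \ref{T2} are consequences of the following test.

\begin{theorem}\label{T3}
i) If there is no barrier, then the eigenfunctions of every $H_\nu$ are complete.

ii) If there is a strict barrier, then every $H_\nu$ has infinite defect.
\end{theorem}

\noindent{\bf Remark.} We do not decide the borderline case, in which barriers exist but none of them is strict.
\medskip

{\bf General comments.} The theorems of Keldysh and Lidskii (see \cite{Li} and \cite[Ch.~XI.9]{DS}) give completeness if
\begin{equation}\label{Keldysh}
\theta<\frac\pi\rho=\frac{2\pi\al}{\al+2}.
\end{equation}
For $c=i$ this means $\al>2/3$. It covers the complex harmonic oscillator \cite{D2} and the Airy operator of superconductivity theory \cite{A}. Savchuk and Shkalikov \cite{SS} went beyond \eqref{Keldysh} for $\al=1$, up to $\theta<5\pi/6$. Tumanov \cite{T1,T2} showed that for each $\al\in(0,2)$ the bound \eqref{Keldysh} can be increased by some positive amount. This answers Almog's question on the half-line for $\al=2/3$ and for somewhat smaller $\al$. These are the closest results known to us. We know of no earlier result for $c=i$ and small $\al$, and of no earlier example of incompleteness in this family.

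The proofs in \cite{SS,T1,T2} follow Levinson's scheme. A vector orthogonal to all eigenfunctions produces an entire function of order $\rho$, and one shows that the sector in which this function may grow is narrower than $\pi/\rho$. In our notation that sector is $\{g>0\}$. It contains $(0,2\beta)$, so for $c=i$ it is too wide if $\al<1/2$.

One step of our proof has an analogue in the paper of Iantchenko and Korotyaev \cite{IK} on resonances of Dirac operators. Their Jost function lives on the two-sheeted surface of the quasi-momentum $k$. They multiply its values at $k$ and $-k$ and study the product by the theory of functions of exponential type. We use a similar pairing with $k=\la^\rho$, so that $k$ and $-k$ correspond to the rays $\arg\la=\vp$ and $\arg\la=\vp-\pi/\rho$. For a nonzero function of exponential type in a half-plane, the product of the values at the boundary points $k$ and $-k$ cannot decay exponentially. Lemma \ref{L-pair} expresses this in terms of indicators.

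The new point is the function to which the pairing is applied. It is the function $Z$ of Section \ref{s-Z}, which is analytic up to an error of size $e^{-h}$. It is at most of size $e^{h}$ everywhere, and at most of size $e^{-h}$ on every ray where the resolvent of our vector does not grow. For $\theta\le\pi/2$ the function $h(\vp)$ increases, so the product would decay. The action \eqref{defh} is familiar from the WKB construction of pseudomodes \cite{D1}.

\medskip
{\bf Plan of the paper.} Section \ref{s-fun} collects facts on analytic functions in sectors and derives Theorem \ref{T1} from Theorem \ref{T3}. Section \ref{s-Jost} introduces the solutions and the Jost function, and Section \ref{s-est} estimates them. The two parts of Theorem \ref{T3} are proved in Sections \ref{s-Z} and \ref{s-orth}. The Appendix treats the action $h$ and contains the proof of Theorem \ref{T2}.

\medskip
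{\bf Notations.} Always $\la=re^{i\vp}$. For a function $v(\vp)$ we write $v(\la)=r^\rho v(\vp)$, as in \eqref{defh}. In exponents $h$, $g$, $v$, $m$ stand for these homogeneous functions of $\la$. We write $A\pre B$ if $A\le Cr^NB$ for large $r$, and $A\approx B$ if $A\pre B\pre A$. Unless stated otherwise, $C$ and $N$ are uniform for $\vp$ in a compact subset of $(0,\theta)$. They may depend on $\al,\theta,\nu$. Finally, $[w](z)=|w(z)|+|w'(z)|$ and
$$
\Sigma(a,b,\Lambda)=\{\la:\ a\le\vp\le b,\ r\ge\Lambda\},\qquad\Lambda>0.
$$

\section{Analytic functions in sectors}\label{s-fun}

A {\it sinusoid} is a function $m(\vp)=\Re(Ae^{i\rho\vp})$, so that $m(\la)=\Re(A\la^\rho)$. We need four standard facts, see \cite[Ch.~I]{Le1} and \cite{Le2}. Here $\Sigma=\Sigma(a,b,\Lambda)$, and an analytic function in $\Sigma$ is assumed continuous up to the boundary.

\smallskip
(a) A continuous function $v$ is $\rho$-convex if and only if $v(\la)$ is subharmonic. This is also equivalent to the following property: if $b-a<\pi/\rho$ and a sinusoid majorizes $v$ at $a$ and $b$, then it majorizes $v$ on $[a,b]$. It suffices to check this on short intervals.

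(b) (Phragm\'en--Lindel\"of.) Let $G$ be a scalar or vector analytic function in $\Sigma$, with $\log\|G\|\le Cr^\sigma$ and $b-a<\pi/\sigma$. If $G$ is polynomially bounded on $\partial\Sigma$, then it is polynomially bounded in $\Sigma$.

(c) Let $u$ be an entire vector function with $\log\|u\|\le C(1+r)^\rho$. Then the indicator $\limsup_{r\to\infty}r^{-\rho}\log^+\|u(re^{i\vp})\|$ is continuous and $\rho$-convex.

(d) Let $E$ be analytic and bounded in $\Sigma$, where $b-a>\pi/\rho$. If $|E|\le Ce^{-\delta r^\rho}$ on a boundary ray for some $\delta>0$, then $E=0$.

\begin{lemma}\label{L-pair}
If $v$ is $\rho$-convex on $[t-\pi/\rho,t]$, then $v(t)+v(t-\pi/\rho)\ge0$.
\end{lemma}

\begin{proof}
Let $t_0$ be the midpoint and $0<\omega<\pi/(2\rho)$. Comparison with the sinusoid that interpolates $v$ at $t_0\pm\omega$ gives $v(t_0-\omega)+v(t_0+\omega)\ge2v(t_0)\cos\rho\omega$. Let $\omega\to\pi/(2\rho)$.
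\end{proof}

\begin{lemma}\label{L-dbar}
Let $b-a<\pi/\rho$, and let $G\in C^1(\Sigma)$ satisfy $\log|G|\le Cr^\rho$. If $\db G$ is polynomially bounded in $\Sigma$ and $G$ is polynomially bounded on $\partial\Sigma$, then $G$ is polynomially bounded in $\Sigma$.
\end{lemma}

\begin{proof}
For large $n$ the function $\la^{-n}\db G$ is bounded and integrable on $\Sigma$. Hence its Cauchy transform
$$
T(\la)=\frac1\pi\int_\Sigma\frac{\zeta^{-n}\db G(\zeta)}{\la-\zeta}\,dA(\zeta)
$$
is bounded and continuous. The function $\la^{-n}G-T$ is analytic in $\Sigma$, and (b) applies to it.
\end{proof}

\begin{lemma}\label{L-E}
Let $v$ be $\rho$-convex on $[a,b]\subset[0,\theta]$. Then there is an analytic function $E\not\equiv0$ in the sector $a<\vp<b$ such that $\log|E(\la)|\le v(\la)+o(r^\rho)$ as $r\to\infty$, uniformly in smaller closed sectors.
\end{lemma}

\begin{proof}
The function $v(\la)$ is continuous and subharmonic in the sector. By H\"ormander's theorem \cite[Theorem 4.4.4]{Ho}, there is an analytic $E\not\equiv0$ with $\int|E|^2e^{-2v}(1+r^2)^{-3}dA<\infty$. Apply the mean value inequality on discs of radius $1$. On such a disc $v(\la)$ varies by $o(r^\rho)$.
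\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use Theorem \ref{T3} i) and Lemma \ref{L-h} of the Appendix. Suppose that $v$ is a barrier on $[a,b]$. Lemma \ref{L-pair} and the inequality $g\le h$ give
\begin{equation}\label{key}
h(b)\le-v(b)\le v(b-\pi/\rho)\le h(b-\pi/\rho).
\end{equation}
For $\theta\le\pi/2$ this is impossible, since $h$ is strictly increasing on $[0,\theta]$.

Now let $\al=1$ and $\theta\le11\pi/12$. Then $\pi/\rho=2\pi/3<b\le\theta$, so $\sin\theta>1/4$. Integration in \eqref{defh} gives
$$
h(\vp)=\frac23\Big(\sin\big(\tfrac32\vp-\theta\big)+\frac{\sin^{3/2}(\theta-\vp)}{\sqrt{\sin\theta}}\Big).
$$
Put $\psi=\theta-b\in[0,\theta-2\pi/3)$. Then
\begin{multline*}
\tfrac32\sqrt{\sin\theta}\,\big(h(b)-h(b-\tfrac{2\pi}3)\big)\\
=2\sqrt{\sin\theta}\,\sin\big(\tfrac\theta2-\tfrac32\psi\big)+\sin^{3/2}\psi-\sin^{3/2}\big(\tfrac\pi3-\psi\big).
\end{multline*}
Since $0<\frac\pi3-\psi<\frac\theta2-\frac32\psi<\frac\pi2$, the right side is positive. This contradicts \eqref{key}.
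\end{proof}

\section{Solutions and the Jost function}\label{s-Jost}

\subsection{Regular and Jost solutions}
We consider the equation
\begin{equation}\label{ode}
-w''+\Big(\frac{\nu^2-\frac14}{z^2}+cz^\al\Big)w=\la w,\qquad -\beta\le\arg z\le0 .
\end{equation}
Its regular solution is
\begin{equation}\label{series}
s(z,\la)=z^{\nu+1/2}\,\Phi(\la z^2,cz^{\al+2}),\qquad \Phi(\xi,\eta)=\sum_{j,l\ge0}a_{jl}\xi^j\eta^l .
\end{equation}
Here $a_{00}=1$ and $n(n+2\nu)a_{jl}=a_{j,l-1}-a_{j-1,l}$ with $n=2j+(\al+2)l$. Thus $\Phi$ has real coefficients and $|\Phi(\xi,\eta)|\le\cosh\sqrt{|\xi|+|\eta|}$. In particular, $s$ and $s'$ are entire in $\la$, of order at most $1/2$.

In the sector \eqref{ode} we have $0\le\arg(c^{1/2}z^{1+\al/2})\le\theta/2<\pi/2$. By the Liouville--Green theorem \cite[Ch.~6]{O}, there is a solution $y(z,\la)\not\equiv0$ such that $y$ and $y'$ decay exponentially as $z\to\infty$, uniformly in this sector. We call it the Jost solution. Solutions that are not multiples of $y$ grow exponentially. Locally $y$ can be normalized to be analytic in $\la$, and our results do not depend on the normalization. The Jost function is the Wronskian
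$$
D(\la)=ys'-y's .$$
Its zeros are the eigenvalues of $H$. If $D(\la)\ne0$, then $u=(H-\la)^{-1}f$ is given by
\begin{equation}\label{green}
u(x)=\frac1{D(\la)}\Big(y(x)\int_0^xsf\,dt+s(x)\int_x^\infty yf\,dt\Big).
\end{equation}

Let $0<\vp<\theta$ and $X=X(\la)$. For a solution $w$ on $\R_+$ we have $\Im(w'\bar w)'=\sin\theta\,(x^\al-X^\al)|w|^2$. Integrating from $0$ and from $\infty$, we get
\begin{equation}\label{sign}
\Im(s'\bar s)<0\ \text{ on }(0,X],\qquad \Im(y'\bar y)<0\ \text{ on }[X,\infty).
\end{equation}
In particular, $s(X)\ne0$ and $y(X)\ne0$.

\subsection{Characterization of eigenvalues}
Put $\wt w(t)=w(te^{-i\beta})$ and $\mu=\la e^{-2i\beta}$. Then \eqref{ode} becomes the equation with the real potential $(\nu^2-\frac14)t^{-2}+t^\al$ and the spectral parameter $\mu$. Hence
\begin{equation}\label{rot}
\Im(\wt s\,'\,\overline{\wt s}\,)(t)=-\Im\mu\int_0^t|\wt s|^2,\qquad
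\Im(\wt y\,'\,\overline{\wt y}\,)(t)=\Im\mu\int_t^\infty|\wt y|^2 .
\end{equation}

\begin{lemma}\label{L-simple}
The eigenvalues of $H$ are algebraically simple. The defect of $H$ is the dimension of the orthogonal complement $\mathcal N$ of the eigenfunctions of $H^*$, and it is either zero or infinite.
\end{lemma}

\begin{proof}
At an eigenvalue $s$ is a multiple of $y$, so $\mu$ is real by \eqref{rot}. Then $\wt s$ is a constant multiple of a real function. Rotating the contour, we get $\int_0^\infty s^2dx=e^{-i\beta}\int_0^\infty\wt s^{\,2}dt\ne0$. The operator $H^*$ is the complex conjugate of $H$. Therefore $s$ is not in the range of $H-\la$, and there is no associated function. Conjugation also shows that $H$ and $H^*$ have the same defect.

The space $\mathcal N$ is the common kernel of the Riesz projections of $H$. It is invariant under $H^{-1}$ and contains no eigenfunction of $H$. So it cannot have finite positive dimension.
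\end{proof}

\section{Uniform estimates on the solutions}\label{s-est}

We often use the following local bound. If $-w''+Qw=f$ on an interval $I$ of length $1$ and $|Q|\pre1$ on $I$, then
\begin{equation}\label{local}
\max_I\,[w]\pre\|w\|_{L^2(I)}+\|f\|_{L^2(I)} .
\end{equation}
Indeed, the right side controls $\|w''\|_{L^2(I)}$.

\begin{lemma}\label{L-energy}
We have
\begin{equation}\label{sy}
\|s\|_{L^2(0,X)}+|s'(X)|\pre|s(X)|,\qquad \|y\|_{L^2(X,\infty)}+|y'(X)|\pre|y(X)| .
\end{equation}
If $u$ is in the domain of $H$ and $(H-\la)u=f$, then
\begin{equation}\label{uX}
\|u\|\pre|u(X)|+\|f\|,\qquad |u(X)|\pre\|u\|+\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be $(0,X)$ or $(X,\infty)$. Let $w$ be $u$, or $s$ in the first case, or $y$ in the second, with $f=0$ for $s$ and $y$. All norms are taken in $L^2(J)$. Multiply the equation by $\bar w$, integrate over $J$ and take the imaginary part. There is no boundary term at $0$ or at $\infty$, so
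$$
\sin\theta\int_J|x^\al-X^\al|\,|w|^2dx\le|w(X)w'(X)|+\|f\|\,\|w\| .
$$
By \eqref{local}, the integral of $|w|^2$ over $J\cap\{|x-X|<\delta\}$ is at most $C\delta r^N(\|w\|^2+\|f\|^2)$. Take $\delta=r^{-N-1}$. On the rest of $J$ we have $1\pre|x^\al-X^\al|$. Using \eqref{local} also for $w'(X)$, we obtain
$$
\|w\|^2\pre|w(X)|\,(\|w\|+\|f\|)+\|f\|\,\|w\|+\|f\|^2 .
$$
Hence $\|w\|\pre|w(X)|+\|f\|$. The remaining estimates follow from \eqref{local}.
\end{proof}

The next lemma replaces WKB asymptotics.

\begin{lemma}\label{L-ric}
Let $\cC$ be a path from $z_1$ to $z_2$ in the region $r^{-1/2}\le|z|\le Cr^{1/\al}$, $-\beta\le\arg z\le0$, made of at most two radial segments or arcs $|z|={\rm const}$. Let $\kappa(z)$ be a continuous branch of $(cz^\al-\la)^{1/2}$ on $\cC$, and let $w\not\equiv0$ solve \eqref{ode}. Suppose that for a fixed $\delta>0$
\begin{equation}\label{nondeg}
|\kappa|^2\ge\delta r,\qquad |w'+\kappa w|\ge\delta|\kappa w|\qquad\text{on }\cC .
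\end{equation}
Then $[w](z_2)\approx[w](z_1)\exp\Re\int_\cC\kappa\,dz$.
\end{lemma}

\begin{proof}
Put $W=w'+\kappa w$. By \eqref{nondeg}, $|W|\approx[w]$, and $W\ne0$. Equation \eqref{ode} gives $W'=\kappa W+(\kappa'+(\nu^2-\frac14)z^{-2})w$. Therefore
$$
\frac{W'}W=\kappa+O\Big(\frac{|z|^{\al-1}}r+\frac1{|z|^2r^{1/2}}\Big).
$$
The integral of the remainder along $\cC$ is bounded.
\end{proof}

\begin{lemma}\label{L-main}
i) $|s(X)|\approx e^{h}$.

ii) $|y(X)/D(\la)|\approx e^{g}$, uniformly for $\vp$ in compact subsets of $(0,\theta)\setminus\{2\beta\}$.

iii) $|D(\la)/y(X)|\le e^{-g+o(r^\rho)}$, uniformly for $\vp$ in compact subsets of $(0,\theta)$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{start}
[s](z)\approx1\qquad\text{if }|z|=r^{-1/2}.
\end{equation}
Indeed, here $|\la z^2|=1$ and $cz^{\al+2}\to0$. By \eqref{series}, the vector $z^{-\nu-1/2}(s,zs')$ is uniformly close to the same vector formed from $z^{\nu+1/2}\Phi(\la z^2,0)$. The latter vector is a continuous function of $\la z^2$. It does not vanish, since $z^{\nu+1/2}\Phi(\la z^2,0)$ is a nontrivial solution of a second order equation.

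i) For $x\ge0$ put $q=\sqrt{\la-cx^\al}$ and $p=iq$. We have $|q|^2\ge\delta r$. Since $\theta-\pi<\arg(\la-cx^\al)<\theta$, we also have $\Im p=\Re q\ge\delta|p|$. So $|w'/w-p|\ge\delta|p|$ at every point where $\Im(w'/w)<0$. By \eqref{sign}, condition \eqref{nondeg} with $\kappa=-p$ holds for $s$ on $(0,X]$ and for $y$ on $[X,\infty)$. As $\Re(-p)=\Im q$, Lemma \ref{L-ric} on $[r^{-1/2},X]$ and \eqref{start} give $[s](X)\approx e^h$. Now use \eqref{sy}.

ii) Put $R=Kr^{1/\al}$ and $z_R=Re^{-i\beta}$, where $K$ is a large constant. We evaluate the Wronskian $D$ at $z_R$.

{\it Step 1: the solution $y$.} Continue $p$ from $R$ to $z_R$ along the arc $|z|=R$. Fix $\gamma\in[-\beta,0]$ and put $\theta_\gamma=\theta+(\al+2)\gamma\in[0,\theta]$. For $t\ge R$ the function $Y(t)=y(te^{i\gamma})$ satisfies $Y''=QY$ with $Q=e^{i\theta_\gamma}t^\al(1+O(K^{-\al}))$. Hence, for large $K$,
$$
-\Re\big(e^{-i\theta_\gamma/2}Y'\bar Y\big)(R)=\Re\, e^{-i\theta_\gamma/2}\int_R^\infty\big(|Y'|^2+Q|Y|^2\big)dt>0 .
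$$
On the other hand, $e^{-i\theta_\gamma/2}e^{i\gamma}p(Re^{i\gamma})=R^{\al/2}(1+O(K^{-\al}))$. Therefore $|y'/y-p|\ge\frac12|p|$ on the arc. We apply Lemma \ref{L-ric} with $\kappa=-p$ to the path $X\to R\to z_R$. Together with \eqref{sy} it gives
\begin{equation}\label{yR}
|y(X)|\approx[y](z_R)\,e^{A},\qquad A=\Re\int_X^{z_R}p\,dz .
\end{equation}
This step does not need $\vp\ne2\beta$.

{\it Step 2: the solution $s$.} Let $|\Im\mu|\ge\delta|\mu|$. Continue $p$ from $z_R$ to $0$ along the ray $z=te^{-i\beta}$. There $p\,dz=P\,dt$ with $P=\sqrt{t^\al-\mu}$. For $t\le R$ the number $\Im P$ has the sign of $-\Im\mu$, and $|\Im P|\ge\delta'|P|$. By \eqref{rot}, $\Im(\wt s\,'/\wt s)$ has the same sign. So \eqref{nondeg} holds for $s$ with $\kappa=p$, and
\begin{equation}\label{sR}
[s](z_R)\approx e^{B(\mu)},\qquad B(\mu)=\Re\int_0^R\sqrt{t^\al-\mu}\,dt .
\end{equation}

{\it Step 3: the Wronskian.} Clearly $|D|\le[s](z_R)[y](z_R)$. Conversely, if $|\Im\mu|\ge\delta|\mu|$, then \eqref{rot} gives, at $t=R$,
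\begin{align*}
|D|=|\wt s\,\wt y|\,\Big|\frac{\wt s\,'}{\wt s}-\frac{\wt y\,'}{\wt y}\Big|
&\ge|\Im\mu|\Big(\Big|\frac{\wt y}{\wt s}\Big|\int_0^R|\wt s|^2+\Big|\frac{\wt s}{\wt y}\Big|\int_R^\infty|\wt y|^2\Big)\\
&\ge2|\Im\mu|\,\|\wt s\|_{L^2(0,R)}\|\wt y\|_{L^2(R,\infty)} .
\end{align*}
By \eqref{local} we get $|D|\approx[s](z_R)[y](z_R)$. Thus $|y(X)/D|\approx e^{A-B(\mu)}$.

{\it Step 4: the exponent.} We have $A-B(\mu)=-\Re\int_\cC p\,dz$, where $\cC$ is the path $0\to z_R\to R\to X$. In the sector $-\beta\le\arg z\le0$ the argument of $cz^\al$ runs over $[2\beta,\theta]$. If $\vp<2\beta$, then $cz^\al-\la$ has no zero there. We deform $\cC$ to $[0,X]$ and get $A-B(\mu)=h(\la)$.

If $\vp>2\beta$, there is one simple zero $z_0=r^{1/\al}e^{i(\vp-\theta)/\al}$. We deform $\cC$ to a loop around the segment $[0,z_0]$ followed by $[0,X]$. On the side of the segment that faces $\R_+$ we have $p=i\sqrt\la\,\sqrt{1-(z/z_0)^\al}$, and on the other side the sign is opposite. Hence
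$$
A-B(\mu)=h(\la)-2b_\al\Im(z_0\sqrt\la)=h(\la)-2b_\al r^\rho\sin\rho(\vp-2\beta).
$$
In both cases $A-B(\mu)=g(\la)$. By continuity this identity also holds for $\vp=2\beta$.

iii) Fix a small $\ve>0$. By ii) it suffices to consider $|\arg\mu|\le\ve$. For fixed $R$, the functions $\wt s(R)$ and $\wt s\,'(R)$ are entire in $\mu$ of order at most $1/2$. By \eqref{rot} their zeros are real. So Hadamard's factorization shows that their moduli do not decrease when $|\Im\mu|$ increases and $\Re\mu$ is fixed. We apply \eqref{sR}, with the same $R$, at the point $\mu'=(1+i\tan\ve)\Re\mu$. This gives
$$
[s](z_R)\pre e^{B(\mu')}\le e^{B(\mu)+C\ve^{1/2}r^\rho},
$$
because $\Re\sqrt\zeta$ is H\"older continuous of order $1/2$ in the whole plane. Combine this with \eqref{yR}, the bound $|D|\le[s](z_R)[y](z_R)$ and Step 4. Since $\ve$ is arbitrary, iii) follows.
\end{proof}

\begin{corollary}\label{C-res}
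For $\vp\in(0,\theta)\setminus\{2\beta\}$ we have $1+\|(H-\la)^{-1}\|\pre e^{h+g}$.
\end{corollary}

\begin{proof}
Put $M=|s(X)y(X)/D|$. Lemma \ref{L-main} gives $M\approx e^{h+g}$. Evaluating $D$ at $X$ and using \eqref{sy}, we get $1\pre M$. By \eqref{green} and \eqref{sy}, the function $u=(H-\la)^{-1}f$ satisfies $|u(X)|\pre M\|f\|$. It remains to use \eqref{uX}.
\end{proof}

\section{Function $Z$}\label{s-Z}

In this section $f\in\mathcal N$ and $\|f\|=1$. We will construct a barrier. All Riesz projections of $H$ annihilate $f$, so
$$
u(\cdot,\la)=(H-\la)^{-1}f
$$
is an entire function with values in the domain of $H$.

\begin{lemma}\label{L-type}
We have $\log\|u\|\le C(1+r)^\rho$. The indicator
$$
\tau(\vp)=\limsup_{r\to\infty}r^{-\rho}\log^+\|u(\cdot,re^{i\vp})\|
$$
is continuous and $\rho$-convex. It vanishes outside $(0,\theta)$, and $\tau\le h+g$ on $[0,\theta]$.
\end{lemma}

\begin{proof}
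Let $H_+$ be the positive self-adjoint operator \eqref{H} with $c=1$. Its eigenvalues grow like a power. The forms of $H$ and $H_+$ are comparable, so $H^{-1}=H_+^{-1/2}TH_+^{-1/2}$ with a bounded $T$. Hence $H^{-1}$ belongs to a Schatten class $\mathfrak S_n$. By Carleman's inequality \cite[Ch.~XI.9]{DS}, the modified determinant $\det_n(I-\la H^{-1})$ and its product with $(I-\la H^{-1})^{-1}$ are entire functions of finite order. Thus $u$ is an entire quotient of functions of finite order, and it has finite order itself.

On a ray outside the sector $0\le\vp\le\theta$ we have $\|u\|\le C/r$, because this sector contains the numerical range. On a ray with $\vp\in(0,\theta)\setminus\{2\beta\}$ we have Corollary \ref{C-res}. Choose finitely many such rays that divide the plane into thin sectors. In the sector with bisector $\vp_0$ apply (b) to $u\exp(-C(\la e^{-i\vp_0})^\rho)$. This proves the first claim. The rest follows from (c) and the same bounds on rays.
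\end{proof}

For $0<\vp<\theta$ we define
\begin{equation}\label{defZ}
Z(\la)=\frac{u(X(\la),\la)}{s(X(\la),\la)} .
\end{equation}
By \eqref{sign} this is a $C^1$ function.

\begin{lemma}\label{L-Z}
We have
\begin{equation}\label{Zest}
|\db Z|\pre e^{-h},\qquad |Z|\pre e^{-h}(1+\|u\|),\qquad \|u\|\pre1+e^{h}|Z| .
\end{equation}
\end{lemma}

\begin{proof}
The last two estimates follow from \eqref{uX} and Lemma \ref{L-main} i). Formula \eqref{green} gives $u's-us'=-\int_0^xsf\,dt$, and by continuity this holds for all $\la$. For fixed $x$ the quotient $u/s$ is analytic in $\la$ wherever $s\ne0$. Therefore
$$
\db Z=-\frac{\db X}{s(X)^2}\int_0^Xsf\,dt .
$$
By \eqref{sy}, $|\db Z|\pre|s(X)|^{-1}\approx e^{-h}$.
\end{proof}

\begin{lemma}\label{L-comp}
Let $[a,b]\subset(0,\theta)$ and $b-a<\pi/\rho$. Let $m$ be a sinusoid such that $m\ge-h$ on $[a,b]$, and $m>\tau-h$ at $a$ and $b$. Then $\|u\|\pre e^{m+h}$ for $a\le\vp\le b$.
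\end{lemma}

\begin{proof}
Write $m(\la)=\Re(A\la^\rho)$ and put $G=Ze^{-A\la^\rho}$ in $\Sigma(a,b,\Lambda)$, with $\Lambda$ large. By \eqref{Zest}, $|\db G|\pre e^{-h-m}\le1$ and $\log|G|\le Cr^\rho$. On the two rays $|G|\le\exp\big((\tau-h-m+o(1))r^\rho\big)$, which is bounded. Lemma \ref{L-dbar} gives $|Z|\pre e^m$. By \eqref{Zest}, $\|u\|\pre1+e^{m+h}\le2e^{m+h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} i)]
Suppose that the eigenfunctions are not complete, and take $f$ as above.

We first show that $\tau\not\equiv0$. Assume that $\tau\equiv0$. Fix $t\in(0,\theta)$ and let $m$ be the sinusoid tangent to $-h$ at $t$. The function $m+h$ and its derivative vanish at $t$. Its second derivative at $t$ equals $h''(t)+\rho^2h(t)$, which is positive by Lemma \ref{L-h}. So $m+h>0$ in a punctured neighbourhood of $t$. Lemma \ref{L-comp}, applied to a short interval around $t$, shows that $u$ is polynomially bounded on the ray $\vp=t$. Thus $u$ is polynomially bounded on every ray, except possibly $\vp=0$ and $\vp=\theta$. By (b), $u$ is a polynomial. It tends to zero on the negative axis, so $u=0$ and $f=0$. This is a contradiction.

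Let $(a,b)\subset(0,\theta)$ be a component of the set $\{\tau>0\}$. The $\rho$-convex function $\tau$ vanishes at $a$ and $b$, so $b-a\ge\pi/\rho$ by (a). Put
$$
v=\tau-h\qquad\text{on }[a,b].
$$
Then $v\le g$ by Lemma \ref{L-type}, and $v=-h$ at both ends.

Let $t\in(a,b)$, so that $v(t)>-h(t)$. Take an interval $[a',b']$ in a small neighbourhood of $t$, and let $m$ be the sinusoid that equals $v+\ve$ at $a'$ and $b'$. If the neighbourhood and $\ve>0$ are small, then $m$ is close to $v(t)$ on $[a',b']$. Hence $m\ge-h$ there, and Lemma \ref{L-comp} gives $v\le m$ on $[a',b']$. Letting $\ve\to0$ and using (a), we see that $v$ is $\rho$-convex on $[a,b]$.

Finally, Lemma \ref{L-pair} gives $v(b-\pi/\rho)\ge h(b)>0\ge v(a)$. So $b-a>\pi/\rho$, and $v$ is a barrier.
\end{proof}

\section{Functions orthogonal to all eigenfunctions}\label{s-orth}

Let $v$ be a strict barrier and let $E\not\equiv0$ be given by Lemma \ref{L-E}. We shrink the interval $[a,b]$ slightly. Then $v$ is still a strict barrier, $[a,b]\subset(0,\theta)$, and the estimate for $E$ holds in a sector slightly wider than $a\le\vp\le b$. Let $\Sigma=\Sigma(a,b,\Lambda)$ with $\Lambda$ large, and let $\Gamma$ be its positively oriented boundary.

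For a rational function $P$ without poles in $\Sigma$ we define
\begin{equation}\label{fP}
f_P(x)=\int_\Gamma P(\la)E(\la)s(x,\la)\,d\la,\qquad x>0 .
\end{equation}
Near the two rays of $\Gamma$ we have $|E|\le Ce^{-\delta r^\rho}$, and $\rho>1/2$. By \eqref{series}, the integral converges and can be differentiated in $x$. By Cauchy's theorem it does not change if $\Lambda$ is increased.

\begin{lemma}\label{L-fP}
The function $f_P$ belongs to the domain of $H$, and $Hf_P=f_{\la P}$.
\end{lemma}

\begin{proof}
By \eqref{series}, $f_P$ satisfies the boundary condition at $0$. The differential expression \eqref{H} maps $f_P$ to $f_{\la P}$, and no condition is needed at infinity. So it suffices to prove that $f_P\in L^2(\R_+)$ for every $P$.

For $\la\in\Sigma$ and $X=X(\la)$ put
$$
\psi(x,\la)=\begin{cases}s(x,\la),&x\le X,\\[2pt] s(X,\la)\,y(x,\la)/y(X,\la),&x\ge X.\end{cases}
$$
Fix $x$. Then $s-\psi$ is a Lipschitz function of $\la\in\Sigma$. It vanishes outside the compact set $\{\la\in\Sigma:X(\la)\le x\}$. Since $(s/y)'=D/y^2$, we have
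$$
\db(s-\psi)=-\db X\,\frac{D(\la)}{y(X,\la)}\,\chi(x,\la),\qquad \chi(x,\la)=\mathbf 1_{\{x>X\}}\frac{y(x,\la)}{y(X,\la)} .
$$
Stokes' formula for $PE\,(s-\psi)$ gives
$$
f_P(x)=\int_\Gamma PE\,\psi(x,\la)\,d\la-2i\int_\Sigma PE\,\db X\,\frac{D(\la)}{y(X,\la)}\,\chi(x,\la)\,dA(\la).
$$
By \eqref{sy} and Lemma \ref{L-main} i), $\|\psi(\cdot,\la)\|\pre e^h$ and $\|\chi(\cdot,\la)\|\pre1$. Minkowski's inequality and Lemma \ref{L-main} iii) now yield
$$
\|f_P\|\le C\int_\Gamma e^{v+h+o(r^\rho)}|d\la|+C\int_\Sigma e^{v-g+o(r^\rho)}dA(\la).
$$
The first integral is finite because $v<-h$ at $a$ and $b$. The second is finite because $v<g$ on $[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} ii)]
Let $\la_0$ be an eigenvalue of $H$. Increasing $\Lambda$, we may assume that $\la_0\notin\Sigma$. By Lemma \ref{L-fP}, $f_P=(H-\la_0)f_{P/(\la-\la_0)}$. So $f_P$ is orthogonal to $\ker(H^*-\bar\la_0)$. Thus $f_P\in\mathcal N$ for every $P$. By Lemma \ref{L-simple} it remains to find $P$ with $f_P\ne0$.

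Suppose that $f_P=0$ for all $P=(\la-\zeta)^{-1}$ with $\zeta\notin\Sigma$. Divide \eqref{fP} by $x^{\nu+1/2}$ and let $x\to0$. We find that the Cauchy integral
$$
\frac1{2\pi i}\int_\Gamma\frac{E(\la)}{\la-\zeta}\,d\la
$$
vanishes outside $\Sigma$. By the jump relation it equals $E(\zeta)$ inside $\Sigma$. Hence $E$ is bounded at the points of $\Sigma$ whose distance from $\Gamma$ is at least $1$. Near $\Gamma$ it is bounded as well, since it decays exponentially near the two rays. As $b-a>\pi/\rho$, fact (d) gives $E=0$. This is a contradiction.
\end{proof}

\section{Appendix. The action integral}

The substitution $x=Xt$ in \eqref{defh} gives
\begin{equation}\label{hform}
h(\vp)=\Big(\frac{\sin\vp}{\sin\theta}\Big)^{1/\al}\int_0^1\Im\sqrt{(1-t^\al)e^{i\vp}+t^\al\sigma}\;dt,\qquad \sigma=\frac{\sin(\theta-\vp)}{\sin\theta}.
\end{equation}

\begin{lemma}\label{L-h}
The function $h$ is continuous on $[0,\theta]$, positive on $(0,\theta]$ and smooth on $(0,\theta)$, where $h''+\rho^2h>0$. It is strictly increasing on $[0,\min(\theta,\pi/2)]$. Moreover, $h-2\le g\le h$.
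\end{lemma}

\begin{proof}
Continuity, positivity and smoothness follow from \eqref{hform}. Write $\la=\xi+i\eta$ and $q=\sqrt{\la-cx^\al}$. The point $X$ depends only on $\eta$, and $q(X)>0$. Differentiating \eqref{defh}, we get
$$
\partial_\xi h=\Im\int_0^X\frac{dx}{2q},\qquad \partial_\eta h=\Re\int_0^X\frac{dx}{2q},\qquad \Delta h=\frac{X'(\eta)}{2q(X)}>0 .
$$
The last inequality means that $h''+\rho^2h>0$. Further,
$$
\partial_\vp h(\la)=\Re\int_0^X\frac{\la}{2q}\,dx .
$$
On $[0,X]$ we have $0\le\arg q\le\vp/2$, so $\vp/2\le\arg(\la/q)\le\vp$. Hence $\partial_\vp h>0$ for $\vp<\pi/2$. The bounds on $g$ hold because $0<b_\al<1$ and $\rho(\theta-2\beta)=\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T3} ii) it suffices to find a strict barrier.

i) Fix $\theta>\pi/2$ and an interval $I=[\frac\pi2-\delta,\frac\pi2+\delta]\subset(0,\theta)$, and let $\al\to0$. Then $2\beta\to\theta$, so $g=h$ on $I$ for small $\al$. For $\vp\in I$ the integrand in \eqref{hform} lies between two positive multiples of $1-t^\al$, with constants independent of $\al$. Since $\int_0^1(1-t^\al)\,dt=\al/(1+\al)$, we get
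$$
\al\log h(\vp)\to\log\frac{\sin\vp}{\sin\theta}\qquad\text{uniformly on }I .
$$
Let $M=\max_Ih$, and let $\vp_-\le\vp_+$ be the first and the last point of $I$ at which $h=M$. Both points tend to $\pi/2$, and $\pi/\rho\to0$. So for small $\al$ the points $a=\vp_--\pi/\rho$ and $b=\vp_++\pi/\rho$ lie in $I$, and $h(a),h(b)<M$. Put
$$
v_0(\vp)=\begin{cases}M\cos\rho(\vp-\vp_-),&a\le\vp\le\vp_-,\\ h(\vp),&\vp_-\le\vp\le\vp_+,\\ M\cos\rho(\vp-\vp_+),&\vp_+\le\vp\le b.\end{cases}
$$
This function is $C^1$ and $\rho$-convex, and $v_0(a)=v_0(b)=-M$. On the two outer intervals
$$
h(\vp)-v_0(\vp)=\frac1\rho\int_{\vp_\pm}^\vp\sin\rho(\vp-t)\,(h''+\rho^2h)(t)\,dt\ge0 .
$$
Therefore $(1-\ve)v_0$ is a strict barrier for small $\ve>0$.

ii) Fix $\al<2$, so that $\rho>1$, and let $\theta\to\pi$. Let $\vp$ vary in a compact subset of $(0,\pi)$. Then $\sigma=(\sin\vp+o(1))/\sin\theta\to\infty$. Denote by $\zeta$ the expression under the root in \eqref{hform}. We have
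$$
\Im\sqrt\zeta=\frac{(1-t^\al)\sin\vp}{2\Re\sqrt\zeta}.
$$
The ratio $\Re\sqrt\zeta/\sqrt{t^\al\sigma}$ is bounded below by a positive constant and tends to $1$ for each $t>0$. Since $t^{-\al/2}$ is integrable, dominated convergence gives, uniformly in $\vp$,
$$
\frac{h(\vp)}{M}\to\sin^\rho\vp,\qquad M=\tfrac12(\sin\theta)^{\frac12-\frac1\al}\int_0^1(1-t^\al)t^{-\al/2}dt .
$$
As $M\to\infty$, the quotient $g/M$ has the same limit.

Choose $\omega$ with $\pi/(2\rho)<\omega\le\pi/\rho$ and $\omega<\pi/2$, and then $\eta\in(0,1)$, such that $\eta\cos\rho\omega<-\cos^\rho\omega$. For $\rho>2$ take $\omega=\pi/\rho$ and $\eta$ close to $1$. For $1<\rho\le2$ take $\eta=1/2$ and $\omega$ close to $\pi/2$. For $|\psi|<\pi/(2\rho)$ the concavity of $\log\cos$ gives $\cos\rho\psi\le\cos^\rho\psi$. For $\pi/(2\rho)\le|\psi|\le\omega$ we have $\cos\rho\psi\le0$. Thus $\eta\cos\rho\psi<\cos^\rho\psi$ for all $|\psi|\le\omega$. It follows that
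$$
v(\vp)=\eta M\cos\rho(\vp-\tfrac\pi2),\qquad |\vp-\tfrac\pi2|\le\omega,
$$
is a strict barrier when $\theta$ is close to $\pi$.
\end{proof}

\end{document}
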